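# Light Sets of Vertices: The Asymptotically Optimal Constant in Spielman's Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

A set of vertices in a weighted graph is $\epsilon$-light if the Laplacian of the edges it induces is at most $\epsilon$ times the Laplacian of the graph. We prove that every weighted graph on $n$ vertices has an $\epsilon$-light set of size $(1/2-o(1))\epsilon n$, where $o(1)\to0$ as $\epsilon\to0$, uniformly in the graph. The constant $1/2$ is best possible. We also obtain size $\epsilon n/6$ for every $\epsilon$.

Both results hold for arbitrary positive semidefinite matrices attached to the edges. The main step is a barrier argument showing that, inside most of a sparse random set of vertices, the norm of every induced sum is controlled by its weighted degrees.

## 1. Introduction

Let $G$ be a graph on $n$ vertices with nonnegative edge weights $w_{ij}$. For a set $S$ of vertices, let
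$$L_S=\sum_{\{i,j\}\subseteq S}w_{ij}(e_i-e_j)(e_i-e_j)^T,$$
and let $L$ be the Laplacian of the whole graph. The set $S$ is *$\epsilon$-light* if $L_S\preceq\epsilon L$. The sixth problem of the *First Proof* collection [FP26], due to Spielman, reads as follows.

**Question 1.1.** *Is there a constant $c>0$ such that, for every $0<\epsilon<1$, every graph on $n$ vertices has an $\epsilon$-light set of size at least $c\epsilon n$?*

Spielman's solution, released with [FP26], gives $c=1/42$. A solution by OpenAI [OAI26], based on partial colorings, gives $c=1/256$. Both use the barrier method of Batson, Spielman and Srivastava [BSS12]. In the other direction, it is well known that disjoint unions of cliques force $c\le1/2$.

This leaves the true size of the largest light set undetermined. Let $c(\epsilon)$ be the largest number such that every weighted graph on $n$ vertices, for every $n$, has an $\epsilon$-light set of size at least $c(\epsilon)\epsilon n$.

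**Question 1.2.** *How large is $c(\epsilon)$? In particular, are unions of cliques extremal?*

We show that cliques are asymptotically extremal: $c(\epsilon)\to1/2$ as $\epsilon\to0$. We do not decide whether $c(\epsilon)\ge1/2$ holds exactly for each $\epsilon$.

The proof uses only two properties of Laplacians, which we isolate in a definition.

**Definition 1.3.** An *edge system* on a set $V$ of $n$ vertices is a collection of real positive semidefinite matrices $A_{ij}=A_{ji}$ of a common dimension, one for each pair of distinct vertices, such that the sums $A(S)=\sum_{\{i,j\}\subseteq S}A_{ij}$ satisfy
$$A(V)\preceq I\qquad\text{and}\qquad\operatorname{Tr}A(V)\le n.$$

The next theorem is our main result, and is proved in Section 5.

**Theorem 1.4.** *There is an absolute constant $C$ such that, for every $0<\epsilon<1$, every edge system on $n$ vertices has a set $S$ with $\|A(S)\|\le\epsilon$ and*
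$$|S|\ge\left(\frac12-\frac{C}{(\ln(1/\epsilon))^{1/7}}\right)\epsilon n.$$

This is a quadratic analogue of the selection theorems associated with restricted invertibility [BT87, SS12]. In those, each chosen index contributes a fixed matrix. Here a matrix appears only when both of its endpoints are chosen.

Theorem 1.4 is informative only for small $\epsilon$. In Section 6 we prove a bound that covers the whole range.

**Theorem 1.5.** *For every $0<\epsilon<1$, every edge system on $n$ vertices has a set $S$ with $\|A(S)\|\le\epsilon$ and $|S|\ge\epsilon n/6$.*

For graphs, these theorems give the following.

**Corollary 1.6.** *For every $0<\epsilon<1$,*
$$\max\left\{\frac16,\ \frac12-\frac{C}{(\ln(1/\epsilon))^{1/7}}\right\}\le c(\epsilon)\le\frac1{2-\epsilon}.$$
*In particular, $\lim_{\epsilon\to0}c(\epsilon)=1/2$.*

*Proof.* Let $L^{+/2}$ be the square root of the pseudoinverse of $L$, and set
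$$A_{ij}=w_{ij}\,L^{+/2}(e_i-e_j)(e_i-e_j)^TL^{+/2}.$$
Then $A(V)$ is the projection onto the range of $L$, so these matrices form an edge system. We have $A(S)=L^{+/2}L_SL^{+/2}$ and $\ker L\subseteq\ker L_S$. Hence $\|A(S)\|\le\epsilon$ implies $L_S\preceq\epsilon L$, and the lower bounds follow from Theorems 1.4 and 1.5.

For the upper bound, take a disjoint union of unweighted cliques of size $t=\lceil2/\epsilon\rceil-1$. Suppose $S$ contains two vertices $i,j$ of one clique. The vector $x=e_i-e_j$ has $x^TL_Sx\ge4$ and $x^TLx=2t<4/\epsilon$, so $S$ is not $\epsilon$-light. Thus every $\epsilon$-light set has at most $n/t\le\epsilon n/(2-\epsilon)$ vertices. ∎

## 2. Overview

Give the pair $\{i,j\}$ the weight $\ell_{ij}=\operatorname{Tr}A_{ij}$. For a graph, this is the leverage score of the edge. The average weighted degree is at most $2$. A weighted form of Turán's theorem, proved in Section 3.1, then gives about $\epsilon n/2$ vertices among which every weighted degree is at most $\epsilon$. This is the source of the constant $1/2$.

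Such a set need not be light, because matrices on disjoint edges can add up in a common direction. We therefore first find a set $U$ in which this does not happen. Every $S\subseteq U$ with degrees at most $\epsilon$ will satisfy $\|A(S)\|\le(1+o(1))\epsilon$. The set $U$ will be most of a random set of density somewhat larger than $\epsilon$. Random sampling shrinks the number of vertices and the average degree by the same factor, so the Turán bound survives.

In Section 4 we split each edge matrix into three parts. Two lie in the directions in which the stars of its endpoints are large, and the third is a remainder. This attaches to each vertex of $U$ a matrix $0\preceq Y\preceq I$, and reduces the problem to keeping the sum of these matrices below $(1+o(1))I$.

In Section 5 we do this by drawing vertices one at a time and rejecting those that would push the sum too close to a slowly moving barrier. The argument is of the type introduced in [BSS12]. As in [MSS15, Section 5], we view the barrier function as the logarithmic derivative of a determinant. Integrating this derivative shows that few vertices are rejected.

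## 3. Preliminaries

We write $\|x\|$ for the Euclidean norm of a vector, and $\|M\|$ and $\|M\|_F$ for the operator and Frobenius norms of a matrix. For symmetric matrices, $X\preceq Y$ and $X\prec Y$ mean that $Y-X$ is positive semidefinite and positive definite, respectively.

Given symmetric weights $\ell_{ij}\ge0$ with $\ell_{ii}=0$, we write
$$\deg(v,S)=\sum_{j\in S}\ell_{vj}\qquad\text{and}\qquad W(S)=\sum_{\{i,j\}\subseteq S}\ell_{ij}.$$
We call $S$ *$\epsilon$-sparse* if $\deg(v,S)\le\epsilon$ for all $v\in S$. For an edge system, the weights are always $\ell_{ij}=\operatorname{Tr}A_{ij}$.

### 3.1 Sparse Sets

The following lemma combines a local optimality argument in the style of Lovász [Lov66] with repeated deletion of a vertex of largest degree. Sharper bounds of this kind for unweighted graphs are due to Caro and Hansberg [CH13] and Kogan [Kog17].

**Lemma 3.1.** *Every nonempty set $U$ has an $\epsilon$-sparse subset of size at least*
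$$\frac{\epsilon|U|^2}{2\left(W(U)+\epsilon|U|\right)}.$$

*Proof.* Let $s$ be the largest size of an $\epsilon$-sparse subset of $U$, and let $q=|U|$. Set $U_q=U$. Given $U_j$, let $D_j=\max_{v\in U_j}\deg(v,U_j)$, and obtain $U_{j-1}$ by deleting a vertex that attains this maximum. Then $|U_j|=j$ and $\sum_{j=1}^qD_j=W(U)$.

Fix $j$, and choose $S\subseteq U_j$ to maximize $\epsilon|S|-W(S)$. Removing a vertex from $S$ cannot increase this quantity, so $S$ is $\epsilon$-sparse. Adding a vertex cannot increase it either, so $\deg(v,S)\ge\epsilon$ for all $v\in U_j\setminus S$. Counting the weight between $S$ and $U_j\setminus S$ gives $\epsilon(j-|S|)\le D_j|S|$, and therefore
$$\epsilon j\le(D_j+\epsilon)s.$$
Summing over $j$ yields $\epsilon q^2/2\le(W(U)+\epsilon q)s$. ∎

### 3.2 Facts from Linear Algebra

We often use that $\operatorname{Tr}(EX)\le\operatorname{Tr}(EY)$ when $E\succeq0$ and $X\preceq Y$.

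**Lemma 3.2.** *Let $H\succ0$ and $Y\succeq0$. Set $K=Y^{1/2}H^{-1}Y^{1/2}$ and $t=\operatorname{Tr}K=\operatorname{Tr}(H^{-1}Y)$.*

1. *If $\|K\|<1$, then $H-Y\succ0$ and $\det(H-Y)=\det H\,\det(I-K)$.*
2. *If $t<1$, then $H-Y\succ0$ and $\det(H-Y)\ge(1-t)\det H$.*
3. *In all cases, $\det(H+Y)\ge(1+t)\det H$.*

*Proof.* The matrices $K$ and $H^{-1/2}YH^{-1/2}$ have the same eigenvalues $\lambda_i\ge0$, which gives the first claim. The second follows because $\prod(1-\lambda_i)\ge1-\sum\lambda_i$ when all $\lambda_i\le1$. The third follows from $\prod(1+\lambda_i)\ge1+\sum\lambda_i$. ∎

The next lemma merges two upper bounds on a matrix into one. Up to scaling, the matrix $Q$ is a parallel sum in the sense of Anderson and Duffin [AD69].

**Lemma 3.3.** *Let $\gamma,\epsilon>0$, let $Z\succeq0$, and set $Q=Z(Z+\gamma\epsilon I)^{-1}$. If $0\preceq Z'\preceq Z$ and $Z'\preceq\epsilon I$, then $Z'\preceq(1+\gamma)\epsilon Q$.*

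*Proof.* Write $x=y+z$ with $y=Qx$ and $z=(I-Q)x$. Then
$$x^TZ'x\le(1+\gamma)\,y^TZ'y+(1+1/\gamma)\,z^TZ'z\le(1+\gamma)\epsilon\left(\|y\|^2+\frac{z^TZz}{\gamma\epsilon}\right).$$
The term in parentheses equals $x^TQx$, since every eigenvalue $t$ of $Z/(\gamma\epsilon)$ satisfies
$$\frac{t^2}{(1+t)^2}+\frac{t}{(1+t)^2}=\frac t{1+t}.\qquad∎$$

## 4. The Star Decomposition

Fix an edge system and parameters $\epsilon,\gamma\in(0,1)$ and $\theta>0$. The *star* of a vertex $i$ is $N_i=\sum_{j\ne i}A_{ij}$. Since each pair belongs to two stars,
$$\sum_iN_i\preceq2I\qquad\text{and}\qquad\sum_i\operatorname{Tr}N_i\le2n.\tag{1}$$
Let $P_i$ be the orthogonal projection onto the span of the eigenvectors of $N_i$ with eigenvalue greater than $\theta$, and let $B_i=(I-P_i)N_i(I-P_i)$. Then
$$0\preceq B_i\preceq\theta I,\qquad B_i\preceq N_i,\qquad\sum_iP_i\preceq\frac2\theta I,\tag{2}$$
where the last bound follows from $P_i\preceq N_i/\theta$.

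The average rank of the $P_i$ is at most $2/\theta$. We need a threshold at which it is a little smaller.

**Lemma 4.1.** *Let $\Lambda=\frac16\ln(1/\epsilon)$. There is a $\theta\in[\epsilon^{1/3},\epsilon^{1/6}]$ for which*
$$\sum_i\operatorname{Tr}P_i\le\frac{2n}{\theta\Lambda}.$$

*Proof.* Let $r(\theta)=\sum_i\operatorname{Tr}P_i$, the total number of eigenvalues of stars that exceed $\theta$. By (1), $\int_0^\infty r(\theta)\,d\theta=\sum_i\operatorname{Tr}N_i\le2n$. If the lemma failed, the integral over $[\epsilon^{1/3},\epsilon^{1/6}]$ alone would exceed $(2n/\Lambda)\ln(\epsilon^{-1/6})=2n$. ∎

We now split the matrix on an edge. The two endpoints play different roles: in the application, $v$ is the one chosen later.

**Lemma 4.2.** *For every ordered pair $(v,j)$ of distinct vertices there is a matrix $C_{vj}\succeq0$ with $C_{vj}P_v=0$ and $\operatorname{Tr}C_{vj}\le\ell_{vj}$ such that*
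$$A_{vj}\preceq(1+\gamma)\left(\ell_{vj}P_j+\ell_{vj}P_v+C_{vj}\right)\tag{3}$$
*and*
$$C_{vj}\preceq\frac2\gamma\Big((I-P_j)A_{vj}(I-P_j)+\ell_{vj}P_v\Big).\tag{4}$$

*Proof.* Write $\ell=\ell_{vj}$. If $\ell=0$, take $C_{vj}=0$. Otherwise let $F=A_{vj}^{1/2}$ and set
$$F_1=FP_j,\qquad F_2=F(I-P_j)P_v,\qquad F_3=F(I-P_j)(I-P_v).$$
Then $F=F_1+F_2+F_3$. With $a_s=\|F_s\|_F$, two applications of the Pythagorean theorem give $a_1^2+a_2^2+a_3^2=\ell$. Define
$$C_{vj}=\frac{\ell}{a_3^2+\gamma\ell}\,F_3^TF_3.$$
It is immediate that $C_{vj}P_v=0$ and $\operatorname{Tr}C_{vj}\le\ell$.

For any vector $x$, we have $\|Fx\|\le a_1\|P_jx\|+a_2\|P_vx\|+\|F_3x\|$. By the Cauchy–Schwarz inequality,
$$\|Fx\|^2\le\left(a_1^2+a_2^2+a_3^2+\gamma\ell\right)\left(\|P_jx\|^2+\|P_vx\|^2+\frac{\|F_3x\|^2}{a_3^2+\gamma\ell}\right).$$
The first factor is $(1+\gamma)\ell$, so this is (3).

For (4), note that $C_{vj}\preceq F_3^TF_3/\gamma$ and $F_3=F(I-P_j)-F_2$. Hence
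$$\|F_3x\|^2\le2\|F(I-P_j)x\|^2+2\ell\|P_vx\|^2.\qquad∎$$

For a set $U$ and a vertex $v\notin U$, define
$$Z(v,U)=\sum_{j\in U}C_{vj},\qquad Q(v,U)=Z(v,U)\big(Z(v,U)+\gamma\epsilon I\big)^{-1},$$
and
$$Y(v,U)=P_v+Q(v,U).$$
We have $0\preceq Q(v,U)\preceq I$ and $Q(v,U)P_v=0$, so
$$0\preceq Y(v,U)\preceq I.\tag{5}$$

These matrices control all sparse subsets at once.

**Lemma 4.3.** *Let $U$ be a linearly ordered set of vertices, and let $U_{<v}$ be the set of its elements that precede $v$. Every $\epsilon$-sparse $S\subseteq U$ satisfies*
$$A(S)\preceq(1+\gamma)^2\epsilon\sum_{v\in U}Y(v,U_{<v}).$$

*Proof.* Apply (3) to each pair in $S$, with $v$ the later endpoint. This gives
$$A(S)\preceq(1+\gamma)\sum_{v\in S}\Big(\deg(v,S)\,P_v+Z(v,S\cap U_{<v})\Big).$$
For $v\in S$ we have $\deg(v,S)\le\epsilon$. The matrix $Z(v,S\cap U_{<v})$ is at most $Z(v,U_{<v})$. It is also at most $\epsilon I$, because its trace is at most $\deg(v,S)$. By Lemma 3.3, it is at most $(1+\gamma)\epsilon\,Q(v,U_{<v})$. Substituting these bounds and extending the sum from $S$ to $U$ proves the lemma. ∎

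We call a vertex $v$ *eligible* for $U$ if $v\notin U$ and $\deg(v,U)\le2\epsilon/\gamma^2$. The last lemma of this section bounds the matrices of eligible vertices on average.

**Lemma 4.4.** *Every $v$ that is eligible for $U$ satisfies $\operatorname{Tr}Y(v,U)\le\operatorname{Tr}P_v+2/\gamma^3$. If $\sum_{j\in U}B_j\preceq3\theta I$, then*
$$\sum_{v\text{ eligible}}Y(v,U)\preceq\left(\frac{6\theta}{\gamma^2\epsilon}+\frac{10}{\gamma^4\theta}\right)I.$$

*Proof.* We have $Q(v,U)\preceq Z(v,U)/(\gamma\epsilon)$ and $\operatorname{Tr}Z(v,U)\le\deg(v,U)$, which gives the first claim.

For the second, note that $\sum_{v\ne j}(I-P_j)A_{vj}(I-P_j)=B_j$. Summing (4) and using (2), we obtain
$$\sum_{v\text{ eligible}}Z(v,U)\preceq\frac2\gamma\left(\sum_{j\in U}B_j+\frac{2\epsilon}{\gamma^2}\sum_vP_v\right)\preceq\left(\frac{6\theta}\gamma+\frac{8\epsilon}{\gamma^3\theta}\right)I.$$
Now divide by $\gamma\epsilon$ and add $\sum_vP_v\preceq(2/\theta)I$. ∎

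## 5. The Barrier Argument

We first prove a general statement about random matrices of norm at most one. If their conditional means are small, then discarding a few of them keeps the norm of their sum close to one.

Fix $\gamma\in(0,1)$, an integer $m\ge1$, and a filtration $\mathcal F_0\subseteq\dots\subseteq\mathcal F_m$ of a finite probability space. For $1\le k\le m$, let the matrix $Y_k$ and the indicator $\chi_k\in\{0,1\}$ be $\mathcal F_k$-measurable, with $0\preceq Y_k\preceq I$. Define
$$X_k=\sum_{j\le k}\chi_jY_j,\qquad u_k=1+\gamma+\frac{k\gamma}m,\qquad E_k=(u_kI-X_{k-1})^{-1}-u_k^{-1}I.$$
We say that step $k$ is *blocked* if $\operatorname{Tr}(E_kY_k)>\gamma/4$.

**Lemma 5.1.** *Suppose that $\chi_k=0$ whenever step $k$ is blocked.*

1. *For every $k$, we have $X_k\prec u_kI\preceq(1+2\gamma)I$. In particular, each $E_k$ is defined and positive semidefinite.*
2. *Suppose also that $\mathbb E[Y_k\mid\mathcal F_{k-1}]\preceq(\mu/m)I$ and $\mathbb E\operatorname{Tr}Y_k\le\tau$ for all $k$, where $\tau\ge1$. Then the expected number of blocked steps is at most $20\mu\tau m/\gamma^3$.*

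*Proof.* For $0\preceq X\prec uI$, define
$$\Phi_u(X)=-\ln\det(I-X/u)\ge0.$$
We have $X_0=0$. Assume inductively that $X_{k-1}\prec u_{k-1}I$.

We first move the barrier. If $X$ has eigenvalues $\lambda_i$, then
$$-\partial_u\Phi_u(X)=\sum_i\frac{\lambda_i}{u(u-\lambda_i)}=\operatorname{Tr}\left((uI-X)^{-1}-u^{-1}I\right).$$
This is nonincreasing in $u$. Integrating from $u_{k-1}$ to $u_k$ gives
$$\Phi_{u_k}(X_{k-1})\le\Phi_{u_{k-1}}(X_{k-1})-\frac\gamma m\operatorname{Tr}E_k.\tag{6}$$

We then add the matrix. If $\chi_k=0$, nothing changes. If $\chi_k=1$, the step is not blocked, so the matrix
$$K=Y_k^{1/2}(u_kI-X_{k-1})^{-1}Y_k^{1/2}=u_k^{-1}Y_k+Y_k^{1/2}E_kY_k^{1/2}$$
satisfies
$$\|K\|\le\frac1{1+\gamma}+\frac\gamma4\le1-\frac\gamma4\qquad\text{and}\qquad\operatorname{Tr}K\le\operatorname{Tr}Y_k+\frac\gamma4.$$
Lemma 3.2 gives $X_k\prec u_kI$, which proves the first claim. It also shows that the potential increases by $-\ln\det(I-K)$. Since $-\ln(1-h)\le h/(1-h)$ for $0\le h<1$, this increase is at most $(4/\gamma)\operatorname{Tr}K$. Thus, for either value of $\chi_k$,
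$$\Phi_{u_k}(X_k)\le\Phi_{u_k}(X_{k-1})+\frac4\gamma\operatorname{Tr}Y_k+1.\tag{7}$$

Sum (6) and (7) over $k$. The potential starts at zero and ends nonnegative, so
$$\frac\gamma m\sum_{k=1}^m\mathbb E\operatorname{Tr}E_k\le m\left(\frac{4\tau}\gamma+1\right)\le\frac{5\tau m}\gamma.$$
The matrix $E_k$ is $\mathcal F_{k-1}$-measurable. By Markov's inequality,
$$\mathbb P[\text{step }k\text{ is blocked}]\le\frac4\gamma\,\mathbb E\operatorname{Tr}(E_kY_k)\le\frac{4\mu}{\gamma m}\,\mathbb E\operatorname{Tr}E_k.$$
Summing over $k$ proves the second claim. ∎

The lemma permits $\chi_k=0$ at steps that are not blocked. We may therefore apply it to two sequences that share the same indicators.

**Proposition 5.2.** *There is an absolute constant $\epsilon_0>0$ with the following property. Let $0<\epsilon\le\epsilon_0$, and set $\Lambda=\frac16\ln(1/\epsilon)$ and $\gamma=\gamma(\epsilon)=3\Lambda^{-1/7}$. Then every edge system on $n$ vertices has a set $S$ with*
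$$\|A(S)\|\le(1+11\gamma)\epsilon\qquad\text{and}\qquad|S|\ge(1-6\gamma)\frac{\epsilon n}2.$$

*Proof.* Choose $\epsilon_0$ so that every $\epsilon\le\epsilon_0$ satisfies
$$\gamma\le\frac1{20},\qquad2\epsilon^{1/6}\Lambda\le\gamma^3,\qquad400\,\epsilon^{1/3}\le\gamma^5.\tag{8}$$
If $\epsilon n\le2$, a single vertex suffices. Otherwise, set $m=\lfloor\epsilon n/\gamma\rfloor$ and $p=m/n$, so that
$$\frac\epsilon{2\gamma}\le p\le\frac\epsilon\gamma.$$
Take $\theta$ from Lemma 4.1, and use the notation of Section 4.

**The process.** Draw $v_1,\dots,v_m$ independently and uniformly from $V$, and let $\mathcal F_k$ be generated by the first $k$ draws. Start with $U_0=\emptyset$. At step $k$, define
$$Y_k=\begin{cases}Y(v_k,U_{k-1})&\text{if }v_k\text{ is eligible for }U_{k-1},\\0&\text{otherwise,}\end{cases}\qquad\qquad Y_k'=\frac{B_{v_k}}\theta.$$
By (5) and (2), both matrices lie between $0$ and $I$.

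Set $\chi_k=1$ if $v_k$ is eligible and step $k$ is blocked for neither of the sequences $(Y_k)$ and $(Y_k')$. In that case, let $U_k=U_{k-1}\cup\{v_k\}$. Otherwise set $\chi_k=0$ and $U_k=U_{k-1}$. Let $U=U_m$, ordered by time of acceptance.

The first part of Lemma 5.1, applied to each sequence, gives
$$\sum_{v\in U}Y(v,U_{<v})\preceq(1+2\gamma)I\qquad\text{and}\qquad\sum_{j\in U_k}B_j\preceq3\theta I\ \text{ for all }k.\tag{9}$$
By Lemma 4.3, in every outcome, every $\epsilon$-sparse $S\subseteq U$ satisfies
$$\|A(S)\|\le(1+\gamma)^2(1+2\gamma)\epsilon\le(1+11\gamma)\epsilon.\tag{10}$$

**Few steps are rejected.** There are four possible reasons for a rejection.

*(a) The vertex was already accepted.* At each step, this has probability at most $p\le\epsilon/\gamma\le\gamma/5$.

*(b) Its degree is too large.* For $j\ne k$,
$$\mathbb E\,\ell_{v_jv_k}=\frac{2\operatorname{Tr}A(V)}{n^2}\le\frac2n.\tag{11}$$
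Since $\deg(v_k,U_{k-1})\le\sum_{j<k}\ell_{v_jv_k}$, this degree has expectation at most $2p\le2\epsilon/\gamma$. It therefore exceeds $2\epsilon/\gamma^2$ with probability at most $\gamma$.

*(c) The step is blocked for $(Y_k')$.* By (1) and (2), we have $\mathbb E[Y_k'\mid\mathcal F_{k-1}]\preceq\frac2{n\theta}I$ and $\mathbb E\operatorname{Tr}Y_k'\le2/\theta$. Lemma 5.1 applies with $\mu=2\epsilon/(\gamma\theta)$ and $\tau=2/\theta$. By (8) and $\theta\ge\epsilon^{1/3}$, the expected number of such steps is at most
$$\frac{80\,\epsilon\,m}{\gamma^4\theta^2}\le\frac{80\,\epsilon^{1/3}m}{\gamma^4}\le\frac{\gamma m}5.$$

*(d) The step is blocked for $(Y_k)$.* By (9), Lemma 4.4 applies to $U_{k-1}$. From (8) we have $10\epsilon\le\gamma^2\theta^2$, so
$$\mathbb E[Y_k\mid\mathcal F_{k-1}]\preceq\frac1n\cdot\frac{7\theta}{\gamma^2\epsilon}\,I\preceq\frac1m\cdot\frac{7\theta}{\gamma^3}\,I.$$
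Lemmas 4.1 and 4.4, together with (8) and $\theta\le\epsilon^{1/6}$, give
$$\mathbb E\operatorname{Tr}Y_k\le\frac2{\theta\Lambda}+\frac2{\gamma^3}\le\frac3{\theta\Lambda}.$$
Lemma 5.1 applies with $\mu=7\theta/\gamma^3$ and $\tau=3/(\theta\Lambda)\ge1$. The factors of $\theta$ cancel, and the expected number of such steps is at most
$$\frac{420\,m}{\gamma^6\Lambda}=\frac{420}{3^7}\,\gamma m\le\frac{\gamma m}5.$$

Adding the four contributions shows that $\mathbb E|U|\ge(1-2\gamma)m$.

**Choosing $S$.** By (11), $\mathbb E\,W(U)\le\binom m2\frac2n\le pm$. Let $s$ be the size of the largest $\epsilon$-sparse subset of $U$. By Lemma 3.1 and the Cauchy–Schwarz inequality,
$$\mathbb E\,s\ge\frac\epsilon2\,\mathbb E\frac{|U|^2}{W(U)+\epsilon m}\ge\frac\epsilon2\cdot\frac{(\mathbb E|U|)^2}{\mathbb E\,W(U)+\epsilon m}\ge\frac{(1-2\gamma)^2}{1+\epsilon/p}\cdot\frac{\epsilon n}2.$$
As $\epsilon/p\le2\gamma$, the right side is at least $(1-6\gamma)\epsilon n/2$. Some outcome therefore has an $\epsilon$-sparse $S\subseteq U$ of at least this size, and (10) bounds $\|A(S)\|$. ∎

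*Proof of Theorem 1.4.* Suppose first that $\epsilon\le\epsilon_0$. Let $\gamma=\gamma(\epsilon)$, and apply Proposition 5.2 with $\epsilon'=\epsilon/(1+11\gamma)$. Since $\gamma(\epsilon')\le\gamma$, the resulting set has $\|A(S)\|\le\epsilon$ and
$$|S|\ge\frac{1-6\gamma}{1+11\gamma}\cdot\frac{\epsilon n}2\ge(1-17\gamma)\frac{\epsilon n}2.$$
This has the required form. For $\epsilon>\epsilon_0$, the claimed lower bound is nonpositive once $C\ge\frac12(\ln(1/\epsilon_0))^{1/7}$. ∎

## 6. A Bound for Every $\epsilon$

As in [OAI26], we color many vertices so that the monochromatic edges have small total norm, and then keep the largest color class. We choose the coloring by maximizing a determinant. The gain comes from the fact that, at a maximizer, recoloring a vertex is also unprofitable.

*Proof of Theorem 1.5.* Let $r=\lceil3/\epsilon\rceil$ and $\kappa=\epsilon r$, so that $3\le\kappa\le4$. A *partial coloring* is a tuple of disjoint sets $S_1,\dots,S_r\subseteq V$. Write $q=\sum_c|S_c|$ and $M=\sum_cA(S_c)$. The empty coloring has $M\prec\epsilon I$. Among all partial colorings with this property, choose one that maximizes
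$$\kappa^q\det(\epsilon I-M).$$
Let $H=\epsilon I-M$ and $R=H^{-1}$. For a vertex $v$ and a color $c$, define
$$A(v,c)=\sum_{j\in S_c\setminus\{v\}}A_{vj}\qquad\text{and}\qquad t(v,c)=\operatorname{Tr}\big(R\,A(v,c)\big).$$

Suppose $v$ is uncolored. If $t(v,c)<1-1/\kappa$, then by Lemma 3.2 we may give $v$ the color $c$, and this multiplies the objective by at least $\kappa(1-t(v,c))>1$. No such color exists, so
$$\sum_ct(v,c)\ge r\left(1-\frac1\kappa\right)=\frac{\kappa-1}\epsilon.\tag{12}$$

Now suppose $v$ has color $b$, and let $a_v=t(v,b)$. Uncoloring $v$ replaces $H$ by $H'=H+A(v,b)$, and $\det H'\ge(1+a_v)\det H$ by Lemma 3.2. Optimality gives $1+a_v\le\kappa$.

Let $c\ne b$ be a color with $t(v,c)<1$. Since $(H')^{-1}\preceq R$, Lemma 3.2 shows that we may recolor $v$ with $c$, and that this multiplies the objective by at least $(1+a_v)(1-t(v,c))$. Hence
$$t(v,c)\ge\frac{a_v}{1+a_v}\ge\frac{a_v}\kappa.$$
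The same inequality holds trivially when $t(v,c)\ge1$ or $c=b$. Summing over all colors gives
$$\sum_ct(v,c)\ge\frac{a_v}\epsilon.\tag{13}$$

Add (12) over the uncolored vertices and half of (13) over the colored ones. Each term $\operatorname{Tr}(RA_{ij})$ is counted with total weight at most one, and $\frac12\sum_va_v=\operatorname{Tr}(RM)$. Therefore
$$\epsilon\operatorname{Tr}\big(R\,A(V)\big)\ge(n-q)(\kappa-1)+\operatorname{Tr}(RM).$$
On the other hand, $\epsilon R=I+RM$, and $RM\succeq0$ because $R$ and $M$ commute. By the definition of an edge system,
$$\epsilon\operatorname{Tr}\big(R\,A(V)\big)=\operatorname{Tr}A(V)+\operatorname{Tr}\big(RM\,A(V)\big)\le n+\operatorname{Tr}(RM).$$

The terms $\operatorname{Tr}(RM)$ cancel, leaving $q\ge n(\kappa-2)/(\kappa-1)$. The largest color class $S$ satisfies $A(S)\preceq M\prec\epsilon I$ and
$$|S|\ge\frac qr\ge\frac{\kappa-2}{\kappa(\kappa-1)}\,\epsilon n\ge\frac{\epsilon n}6.$$
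The last inequality is equivalent to $(\kappa-3)(\kappa-4)\le0$. ∎

## 7. Conclusion

Some error term is necessary in Theorem 1.4. Take a regular tournament on $n=2k+1$ vertices, and place the matrix $e_ie_i^T/k$ on each arc leaving $i$. This is an edge system. For $2/(2k+1)<\epsilon<1/k$, no set of two or more vertices has $\|A(S)\|\le\epsilon$, although $\epsilon n/2>1$.

This example does not come from a graph, in which the edges among any $t$ vertices have total leverage at most $t-1$. It remains possible that $c(\epsilon)\ge1/2$ for every $\epsilon$, but a proof would have to use more about Laplacians than Definition 1.3 records.

Two further questions concern the rate and the possibility of a partition. The logarithmic error in Theorem 1.4 comes from the choice of threshold in Lemma 4.1, and we expect that it can be replaced by a power of $\epsilon$. We also do not know whether all the vertices of a graph can be partitioned into $(2+o(1))/\epsilon$ sets that are each $\epsilon$-light. Our argument may discard vertices whose stars have large trace, which a partition cannot do.

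## References

[AD69] W. N. Anderson and R. J. Duffin. Series and parallel addition of matrices. *J. Math. Anal. Appl.* 26, 1969.

[BSS12] J. Batson, D. A. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41, 2012.

[BT87] J. Bourgain and L. Tzafriri. Invertibility of "large" submatrices with applications to the geometry of Banach spaces and harmonic analysis. *Israel J. Math.* 57, 1987.

[CH13] Y. Caro and A. Hansberg. New approach to the $k$-independence number of a graph. *Electron. J. Combin.* 20, 2013.

[FP26] M. Abouzaid et al. First Proof. arXiv:2602.05192, 2026. Question 6 and the accompanying solutions.

[Kog17] S. Kogan. New results on $k$-independence of graphs. *Electron. J. Combin.* 24, 2017.

[Lov66] L. Lovász. On decomposition of graphs. *Studia Sci. Math. Hungar.* 1, 1966.

[MSS15] A. W. Marcus, D. A. Spielman and N. Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem. *Ann. of Math.* 182, 2015.

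[OAI26] OpenAI. First Proof submissions, Problem 6. February 2026.

[SS12] D. A. Spielman and N. Srivastava. An elementary proof of the restricted invertibility theorem. *Israel J. Math.* 190, 2012.
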